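\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[most]{tcolorbox}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Greedy}{\operatorname{Greedy}}
\newtcolorbox{algorithmbox}[1]{colback=black!2,colframe=black!60,
  boxrule=.5pt,fonttitle=\bfseries,title={#1}}

\title{Harmonic Refinement for Few-Pass Streaming Matching}
\author{Claude}
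\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximum matching when the edges of a graph arrive in
adversarial order, the stream may be read only a few times, and memory
is near-linear in the number of vertices. We give deterministic
three-pass algorithms with approximation ratio \(0.651\) on bipartite
graphs and \(0.645\) on general graphs. The best published ratios that we
know of within three passes are \(5/8\) (Konrad, Naidu, and Steward, STACS
2023) and \(2-\sqrt2\approx0.586\) (Azarmehr, Behnezhad, and Roghani, SODA
2024), respectively. On bipartite graphs, four passes give \(0.685>2/3\),
and \(k\) passes give \(1-(1+o(1))\sqrt{3/(2\pi k)}\). The algorithms use
\(O(n\log n)\) bits and polynomial time.

Our invariant bounds the cost of covering the stored edges for every way
of pricing the two sides of the bipartition. One greedy pass guarantees a
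harmonic function of the two prices. A minimax argument selects the
vertex capacities for each later pass, and the resulting improvement is
described by a recursion on real random variables. All numerical bounds
can be checked by hand.
\end{abstract}

\noindent\textbf{Keywords:} semi-streaming algorithms, maximum matching,
gain sharing, vertex cover, minimax theorem.

\section{Introduction}

\paragraph{Matching in a few passes.}
In the semi-streaming model~\cite{FKMSZ}, the \(n\) vertices of a graph
are known in advance and its edges are presented one at a time. An
algorithm has \(n\operatorname{polylog}n\) bits of memory and reads the
stream \(k\) times. It is a \(\rho\)-approximation if its output is always
a matching with at least \(\rho\) times as many edges as a maximum
matching.

The greedy algorithm achieves \(1/2\) in one pass. Konrad, Magniez, and
Mathieu~\cite{KMM} showed that a second pass gives more, and a sequence of
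papers has since asked how much each extra pass is worth. For three
passes on bipartite graphs, this sequence reached \(5/8\) in the work of
Konrad, Naidu, and Steward~\cite{KNS}. They also proved that no
deterministic algorithm does better with three calls to a
maximal-matching oracle. We show that three streaming passes can do
better, even on general graphs.

Our algorithm runs many greedy computations side by side, each with its
own imbalance between left and right capacities. The edges stored in
earlier passes determine how much each vertex takes part in each
computation.

\begin{algorithmbox}{Harmonic Refinement on a bipartite graph \((L,R,E)\)}
Start with \(H=\varnothing\). Each pass has a fixed finite list of runs,
and each run has a \emph{split} \(s\in(0,1)\).
\begin{enumerate}
\item Before the pass, compute for each run a participation level
\(f_z\in[0,1]\) for every vertex \(z\). In the first pass \(f\equiv1\).
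Later, the levels solve the game on \(H\) in Section~\ref{sec:game}.
\item In that run, give capacity \(f_u/s\) to \(u\in L\) and
\(f_v/(1-s)\) to \(v\in R\). Put on each arriving edge as much weight as
the remaining capacities allow.
\item Add to \(H\) every edge that received positive weight in some run.
\end{enumerate}
After the last pass, return a maximum matching of \(H\).
\end{algorithmbox}

Call an algorithm \emph{efficient} if it is deterministic, runs in
polynomial time, and uses \(O(n\log n)\) bits. Hidden constants may
depend on the number of passes and on accuracy parameters.

\begin{theorem}\label{thm:main}
For every \(k\ge3\), maximum bipartite matching has an efficient
\(k\)-pass \(\rho_k\)-approximation, where
\[
 \rho_3\ge0.651,\qquad \rho_4\ge0.685,\qquad \rho_5\ge0.709,\qquad
 \rho_k\ge1-(1+o(1))\sqrt{\frac{3}{2\pi k}}\quad(k\to\infty).
\]
\end{theorem}

In particular, the ratio exceeds \(2/3\) after four passes, and
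\((3/(2\pi)+o(1))\eps^{-2}\) passes suffice for a
\((1-\eps)\)-approximation. Proposition~\ref{prop:many} gives an explicit
bound for every \(k\).

\paragraph{Extension to general graphs.}
A general graph can be processed through its bipartite double cover. The
difficulty is that a large matching of the double cover may project onto
short odd cycles. By limiting the weight on each edge, we control this
loss for three passes.

\begin{theorem}\label{thm:general}
Maximum matching in general graphs has an efficient three-pass
\(0.645\)-approximation.
\end{theorem}

For comparison, the three-pass algorithm of Feldman and Szarf~\cite{FS}
has ratio \(0.569\), and the two-pass algorithm of Azarmehr, Behnezhad,
and Roghani~\cite{ABR} has ratio \(2-\sqrt2-\eps\). Both of our theorems
allow the edge order to change between passes.

\subsection{Technical overview}

\paragraph{Pricing the two sides.}
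Charge \(p\) for a left vertex and \(q\) for a right vertex, and let
\(\tau_H(p,q)\) be the cheapest cost of a vertex cover of the stored graph
\(H\). The output size is \(\tau_H(1,1)\). We maintain a lower bound on
the whole function, because its values at unequal prices measure how
useful \(H\) will be to the next pass. Let \(\mu\) be the optimum. In a
greedy run, dividing the weight of each edge in inverse proportion to its
endpoints' capacities gives the initial bound
\(\tau_H(p,q)\ge\mu\,pq/(p+q)\).

\paragraph{From a minimax game to a random walk.}
If the final matching is small, then a cheap cover of \(H\) also covers
everything stored in the next pass. We choose the participation levels to
defeat all such covers at once. By the minimax theorem, it is enough to
defeat a known distribution over covers. The level sets of its marginals
are again covers of \(H\), and we apply the invariant to each of them
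\emph{at a different pair of prices}. Thus one pass earns an immediate
gain and moves the prices to a random point. Iterating produces a walk
with bounded increments, whose expected absolute value bounds the loss
in the approximation ratio.

\subsection{Further related work}

\paragraph{Two and three passes.}
Earlier improvements are due to Esfandiari, Hajiaghayi, and
Monemizadeh~\cite{EHM}, Kale and Tirodkar~\cite{KT}, and
Konrad~\cite{Konrad}, who obtained \(2-\sqrt2\) in two passes on bipartite
graphs. Feldman and Szarf~\cite{FS} obtained \(0.611\) in three passes on
bipartite graphs. The closest techniques to ours augment a maximal
matching by a greedy computation with unequal
capacities~\cite{EHM,KN,BKSW,ABR}. Example~\ref{ex:one} recovers
\(2-\sqrt2\) as the simplest case of our analysis. For general graphs, we
follow~\cite{ABR} in keeping edge weights small and raising the weights
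of optimal edges only in the analysis.

\paragraph{Many passes.}
Assadi, Liu, and Tarjan~\cite{ALT} achieve \(1-\eps\) on bipartite graphs
in \(O(\eps^{-2})\) passes. Our asymptotic bound has the same order, with
an explicit leading constant. A better dependence on \(\eps\) is known
when the number of passes may grow with \(\log n\)~\cite{AJJST}. When the
edges arrive grouped by their left endpoints, Kapralov~\cite{Kapralov}
obtains \(1-(1+o(1))/\sqrt{2\pi k}\) in \(k\) passes.

\paragraph{Gain sharing and matching skeletons.}
Dividing the value of an edge between its endpoints is the basis of the
analysis of \textsc{Ranking} by Devanur, Jain, and Kleinberg~\cite{DJK}.
The split in Lemma~\ref{lem:share} is the score-balanced rule of Peng and
Tang~\cite{PT}, with scores \(1/s\) and \(1/(1-s)\). The function
\(\tau_H\) records the sizes and expansions of the blocks in the matching
skeleton of Goel, Kapralov, and Khanna~\cite{GKK}, although our proofs do
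not use that decomposition.

\subsection{Roadmap}

Section~\ref{sec:model} analyzes a single greedy run.
Section~\ref{sec:game} chooses the runs of a new pass, and
Section~\ref{sec:recursion} expresses their effect as a recursion.
Section~\ref{sec:numbers} evaluates the recursion and proves
Theorem~\ref{thm:main}. Section~\ref{sec:general} proves
Theorem~\ref{thm:general}. Section~\ref{sec:discussion} describes what
remains unresolved.

\section{Greedy runs and harmonic sharing}\label{sec:model}

\subsection{Model and notation}

Until Section~\ref{sec:general}, the input \(G=(L,R,E)\) is bipartite and
has maximum matching size \(\mu\ge1\). For a vertex set \(C\), an edge set
\(H\subseteq E\), and prices \(p,q\ge0\), put
\[
 \cost_{p,q}(C):=p|C\cap L|+q|C\cap R|,\qquad
 \tau_H(p,q):=\min\{\cost_{p,q}(C):C\text{ covers }H\}.
\]
The function \(\tau_H\) is nonnegative, nondecreasing, concave, and
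positively homogeneous. By K\H{o}nig's theorem, \(\tau_H(1,1)\) is the
maximum matching size of \(H\). We write \(x^+=\max\{x,0\}\) and
\(x^-=\max\{-x,0\}\).

\subsection{Gain sharing in one run}

For a split \(s\in(0,1)\), let \(s_z=s\) if \(z\in L\) and \(s_z=1-s\) if
\(z\in R\). Given \(f\in[0,1]^{L\cup R}\), the run \(\Greedy(s,f)\) gives
each vertex \(z\) capacity \(f_z/s_z\). An arriving edge receives weight
equal to the smaller remaining capacity of its endpoints. It is stored if
that weight is positive. A vertex is \emph{saturated} when it has no
remaining capacity. Every stored edge saturates a new vertex, so the run
stores at most \(n\) edges. Define
\begin{equation}\label{eq:B}
 B_{s,f}(C):=\sum_{z\in L\cup R}(1-f_z)+\sum_{z\in C}\frac{f_z}{s_z}.
\end{equation}

\begin{lemma}\label{lem:share}
If \(C\) covers the edges stored by \(\Greedy(s,f)\), then
\(B_{s,f}(C)\ge\mu\).
\end{lemma}

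\begin{proof}
Give each vertex \(z\) an initial credit of \(1-f_z\), together with an
\(s_z\) fraction of the weight of each incident edge. If \(W\) is the
total edge weight, the credits sum to \(\sum_z(1-f_z)+W\). They are
nonnegative, and a saturated vertex has credit exactly one. Every edge of
\(G\) has a saturated endpoint at the end of the pass, so the credits sum
to at least \(\mu\). Finally, every edge of positive weight touches
\(C\), which gives \(W\le\sum_{z\in C}f_z/s_z\).
\end{proof}

\begin{corollary}\label{cor:harmonic}
Let \(p,q>0\). If \(H\) contains the edges stored by the run with
\(s=q/(p+q)\) and \(f\equiv1\), then
\(\tau_H(p,q)\ge\frac{pq}{p+q}\,\mu\).
\end{corollary}

\begin{proof}
For this run, \(\cost_{p,q}(C)=\frac{pq}{p+q}B_{s,f}(C)\).
\end{proof}

\section{The participation game}\label{sec:game}

Suppose that \(H\) has been stored and that we want to raise the cover
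cost at prices \((p,q)\). We will use several runs and add their
inequalities with suitable multipliers.

\begin{definition}\label{def:schedule}
A \emph{schedule} is a finitely supported function
\(\nu:(0,1)\to[0,\infty)\). Its mass is \(|\nu|=\sum_s\nu(s)\). Its
\emph{residual prices} at \(\theta\in(0,1)\) are
\[
 P(\theta):=p-\sum_{s>\theta}\frac{\nu(s)}s,\qquad
 Q(\theta):=q-\sum_{s<\theta}\frac{\nu(s)}{1-s}.
\]
It is \emph{feasible} for \((p,q)\) if \(P,Q\ge0\) throughout \((0,1)\).
\end{definition}

Consider the following zero-sum game. The maximizer picks one vector
\(f^s\in[0,1]^{L\cup R}\) for each \(s\) in the support of \(\nu\). The
minimizer picks a cover \(C\) of \(H\). The payoff is
\begin{equation}\label{eq:payoff}
 \Psi(C,f):=\cost_{p,q}(C)-\sum_s\nu(s)B_{s,f^s}(C).
\end{equation}

\subsection{A threshold identity}

\begin{lemma}\label{lem:threshold}
Let \(C\) be any random vertex set, let \(y_z=\Pr[z\in C]\), and put
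\[
 C^\theta:=\{u\in L:y_u>\theta\}\cup\{v\in R:y_v\ge1-\theta\}.
\]
Then
\[
 \max_f\E\,\Psi(C,f)=\int_0^1\cost_{P(\theta),Q(\theta)}(C^\theta)\dd\theta.
\]
\end{lemma}

\begin{proof}
The variable \(f^s_z\) occurs only in the term
\(-\nu(s)(1-f^s_z+f^s_zy_z/s_z)\), whose maximum is
\(-\nu(s)\min\{1,y_z/s_z\}\). Hence \(u\in L\) contributes
\[
 py_u-\sum_s\frac{\nu(s)}s\min\{s,y_u\}=\int_0^{y_u}P(\theta)\dd\theta,
\]
and \(v\in R\) contributes
\[
 qy_v-\sum_s\frac{\nu(s)}{1-s}\min\{1-s,y_v\}
 =\int_{1-y_v}^1Q(\theta)\dd\theta.
\]
Summing over the vertices proves the identity.
\end{proof}

\subsection{The gain from one more pass}

\begin{proposition}\label{prop:pass}
Fix rational prices \(p,q\), a feasible schedule \(\nu\) with rational
support and values, and \(\eps>0\). Given a set \(H\) of \(O(n)\) edges,
one efficient pass produces a set \(H'\supseteq H\) of \(O(n)\) edges with
\begin{equation}\label{eq:pass}
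 \tau_{H'}(p,q)\ge|\nu|\,\mu+\int_0^1\tau_H(P(\theta),Q(\theta))\dd\theta-\eps.
\end{equation}
\end{proposition}

\begin{proof}
The payoff is affine in \(f\), and \(f\) ranges over a box. By the
minimax theorem, the value \(\max_f\min_C\Psi(C,f)\) equals
\(\max_f\E\,\Psi(C,f)\) for some random cover \(C\) of \(H\). Its
marginals satisfy \(y_u+y_v\ge1\) on every \(uv\in H\), so every
\(C^\theta\) covers \(H\). Lemma~\ref{lem:threshold} now shows that the
value is at least the integral in~\eqref{eq:pass}.

Choose \(f\) that guarantees the value up to \(\eps\). This choice uses
only \(H\) and the fixed parameters. Run \(\Greedy(s,f^s)\) for all \(s\)
in the support of \(\nu\) during one pass, and add the stored edges to
\(H\) to form \(H'\). A cover \(C\) of \(H'\) covers \(H\) and the edges
of every run. By Lemma~\ref{lem:share},
\[
 \cost_{p,q}(C)=\Psi(C,f)+\sum_s\nu(s)B_{s,f^s}(C)\ge\Psi(C,f)+|\nu|\,\mu.
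\]
This proves~\eqref{eq:pass}.

It remains to compute \(f\). For fixed \(f\), minimizing \(\Psi\) is a
bipartite vertex-cover problem whose vertex weights are nonnegative by
feasibility of \(\nu\). One minimum cut therefore gives the value and a
supergradient of the concave function \(\min_C\Psi(C,f)\). The box has
diameter \(O(\sqrt n)\), and these supergradients have norm \(O(\sqrt n)\).
Projected supergradient ascent reaches additive error \(\eps\) in
\(O(n^2/\eps^2)\) iterations, even if coordinates are rounded to multiples
of a sufficiently small inverse polynomial. We retain only the current
and the best iterate. All cut computations and greedy runs then use
\(O(n)\) numbers of \(O(\log n)\) bits.
\end{proof}

The proposition can be applied to any constant number of price pairs in
the same pass, since storing more edges cannot decrease \(\tau\).

\begin{example}\label{ex:one}
Let \(p=q=1\), and put mass \(t<1/2\) on the single split \(1/2\). The
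residual prices are \((1-2t,1)\) and \((1,1-2t)\). After a first pass as
in Corollary~\ref{cor:harmonic}, the second pass gives ratio
\(t+(1-2t)/(2-2t)\), up to an arbitrarily small error. The maximum over
\(t\) is \(2-\sqrt2\).
\end{example}

\section{A recursion on random variables}\label{sec:recursion}

\subsection{Achievable laws}

Let \(Y\) be a symmetric random variable in \([-1,1]\). For real \(p,q\)
with \(p+q\ge0\), define
\begin{equation}\label{eq:V}
 V_Y(p,q):=\tfrac12\bigl(p+q-\E\,|p-q+(p+q)Y|\bigr).
\end{equation}
Jensen's inequality gives \(V_Y(p,q)\le\min\{p,q\}\).

\begin{definition}\label{def:achievable}
The variable \(Y\) is \emph{\(k\)-achievable} if, for every \(\eps>0\),
some efficient \(k\)-pass algorithm always stores a set \(H\) of \(O(n)\)
edges with
\begin{equation}\label{eq:invariant}
 \tau_H(p,q)\ge\bigl(V_Y(p,q)-\eps(p+q)\bigr)\mu
 \qquad\text{for all }p,q\ge0.
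\end{equation}
\end{definition}

Since \(V_Y(1,1)=1-\E|Y|\), a \(k\)-achievable \(Y\) yields every ratio
below \(1-\E|Y|\). Only finitely many prices need attention in each pass.

\begin{lemma}\label{lem:grid}
If the inequality in~\eqref{eq:invariant} holds at \((r,1-r)\) for
\(r=0,1/N,\ldots,1\), then it holds at all prices with \(\eps+1/N\) in
place of \(\eps\).
\end{lemma}

\begin{proof}
By homogeneity, assume \(p+q=1\). The function \(r\mapsto\tau_H(r,1-r)\)
is concave, so between two grid points it is at least the smaller of its
two values there. The function \(r\mapsto V_Y(r,1-r)\) is \(1\)-Lipschitz.
\end{proof}

\begin{corollary}\label{cor:base}
A uniform random variable \(U\) on \([-1,1]\) is \(1\)-achievable.
\end{corollary}

\begin{proof}
We have \(\E|\eta+U|=(1+\eta^2)/2\) for \(|\eta|\le1\), and hence
\(V_U(r,1-r)=r(1-r)\). Apply Corollary~\ref{cor:harmonic} at the interior
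grid points. The bound is trivial at \(r\in\{0,1\}\).
\end{proof}

\subsection{Step laws and schedules}

A \emph{step law} is a symmetric random variable \(X\) in \([-1,1]\). With
\(X'\) an independent copy, symmetry gives
\[
 w(x):=\E|x-X'|=\E\max\{|x|,|X'|\}.
\]
Set \(A:=1-w(X)\) and \(\widehat A:=1-\E|X|\), so that
\(0\le A\le\min\{1-|X|,\widehat A\}\). For \(Y\) independent of \(X\), put
\begin{equation}\label{eq:star}
 X\star Y:=X+AY.
\end{equation}
This variable is again symmetric and lies in \([-1,1]\).

Call \(X\) \emph{simple} if it takes finitely many values and its values
and probabilities are rational. Every step law can be coupled with a
simple step law \(\widetilde X\) so that \(\E|X-\widetilde X|\) is as
small as desired. For the corresponding \(\widetilde A\), the triangle
inequality gives
\begin{equation}\label{eq:continuity}
 \E|A-\widetilde A|\le2\E|X-\widetilde X|,\qquad
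 \E|X\star Y-\widetilde X\star Y|\le3\E|X-\widetilde X|.
\end{equation}

\begin{lemma}\label{lem:schedule}
Let \(X\) be a simple step law, let \(p,q\ge0\) be rational, and put
\(\sigma=p+q\). There is a rational feasible schedule \(\nu\) with
\(|\nu|\le\sigma(1-\E A)/2\) and the following property. If
\(T:[0,\infty)^2\to[0,\infty)\) is nondecreasing and
\[
 T(a,b)\ge V_Y(a,b)-\eps(a+b)
 \qquad\text{whenever }a,b\ge0,\ a+b\le\sigma\widehat A,
\]
then
\[
 |\nu|+\int_0^1T(P(\theta),Q(\theta))\dd\theta\ge V_{X\star Y}(p,q)-\eps\sigma.
\]
\end{lemma}

\begin{proof}
We first build a schedule that may be infeasible, and then trim it. Let
\(x_0<\cdots<x_m\) be the values of \(X\). For \(1\le i\le m\), set
\[
 t_i:=\Pr[X<x_i],\qquad
 \nu_0(t_i):=\sigma(x_i-x_{i-1})\,t_i(1-t_i).
\]
Then \(|\nu_0|=\sigma\E(X-X')^+=\sigma(1-\E A)/2\). Let \(x(\theta)\) be
the quantile function of \(X\). Away from the points \(t_i\), the residual
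prices of \(\nu_0\) are
\[
 P_0(\theta)=p-\sigma\E\bigl(X-x(\theta)\bigr)^+,\qquad
 Q_0(\theta)=q-\sigma\E\bigl(x(\theta)-X\bigr)^+.
\]
Since \(\E X=0\), they satisfy
\[
 P_0-Q_0=p-q+\sigma x(\theta),\qquad
 P_0+Q_0=\sigma\bigl(1-w(x(\theta))\bigr)\in[0,\sigma\widehat A].
\]
Substitution into~\eqref{eq:V} gives
\begin{equation}\label{eq:untrimmed}
 |\nu_0|+\int_0^1V_Y(P_0,Q_0)\dd\theta=V_{X\star Y}(p,q).
\end{equation}

Let \(\ell(s)\) be \(s\) times the drop of \(P_0^-\) at \(s\), and let
\(r(s)\) be \(1-s\) times the rise of \(Q_0^-\) at \(s\). Both lie in
\([0,\nu_0(s)]\). Define \(\nu:=\nu_0-\max\{\ell,r\}\). The jump of
\(P_0^+\) at \(s\) is \((\nu_0(s)-\ell(s))/s\), which is at least the
jump \(\nu(s)/s\) of \(P\). Both functions equal \(p\) near \(1\), so
\(P\ge P_0^+\). Likewise \(Q\ge Q_0^+\), and \(\nu\) is feasible.

The function \(P_0^-\) vanishes near \(1\), and \(Q_0^-\) vanishes near
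\(0\). Therefore \(\sum_s\ell(s)=\int_0^1P_0^-\) and
\(\sum_sr(s)=\int_0^1Q_0^-\). It follows that
\[
 |\nu|+\int_0^1T(P,Q)\dd\theta
 \ge|\nu_0|+\int_0^1\bigl[T(P_0^+,Q_0^+)-P_0^--Q_0^-\bigr]\dd\theta.
\]
If \(P_0,Q_0\ge0\), the bracket is at least \(V_Y(P_0,Q_0)-\eps\sigma\) by
hypothesis. Otherwise exactly one of them is negative, and the bracket is
at least \(\min\{P_0,Q_0\}\ge V_Y(P_0,Q_0)\). The lemma follows
from~\eqref{eq:untrimmed}.
\end{proof}

\begin{theorem}\label{thm:recursion}
If \(Y\) is \(k\)-achievable and \(X\) is an independent step law, then
\(X\star Y\) is \((k+1)\)-achievable.
\end{theorem}

\begin{proof}
By~\eqref{eq:continuity}, we may assume that \(X\) is simple. Use \(k\)
passes to obtain \(H\) satisfying~\eqref{eq:invariant}. For every price
pair \((r,1-r)\) on a grid of mesh \(1/N\le\eps\), take the schedule of
Lemma~\ref{lem:schedule}. Apply Proposition~\ref{prop:pass} to all these
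pairs in one pass. With \(T=\tau_H/\mu\), and using \(\mu\ge1\), we get
\[
 \tau_{H'}(r,1-r)\ge\bigl(V_{X\star Y}(r,1-r)-2\eps\bigr)\mu
\]
at every grid point. Lemma~\ref{lem:grid} extends the bound to all prices
with error \(3\eps\).
\end{proof}

\section{Explicit step laws and verification}\label{sec:numbers}

\subsection{Three, four, and five passes}

Say that \(Y\) \emph{has type} \((\alpha,\beta)\) if
\(\E|\eta+Y|\le\alpha+\beta\eta^2\) for all real \(\eta\). In that case
\(\E|Y|\le\alpha\). The uniform variable \(U\) has type \((1/2,1/2)\).

\begin{lemma}\label{lem:type}
Let \(X\) be a step law with \(A\) bounded away from zero, and put
\(a=\E A\), \(b=\E[1/A]\), and \(c=\E[X^2/A]\). If \(Y\) has type
\((\alpha,\beta)\), then \(X\star Y\) has type \((a\alpha+c\beta,\ b\beta)\).
\end{lemma}

\begin{proof}
Conditioning on \(X\) gives
\(\E|\eta+X+AY|\le\E[\alpha A+\beta(\eta+X)^2/A]\). The term linear in
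\(\eta\) vanishes because \(A\) is an even function of \(X\).
\end{proof}

Let \(\xi\) have density \(|x|\) on \([-1,1]\). For an integer \(m\ge2\),
take the step law
\[
 X_m:=\frac{3\xi}{m+2}.
\]
For \(0\le u\le1\) we have \(\E\max\{u,|\xi|\}=(2+u^3)/3\). Thus
\begin{equation}\label{eq:Am}
 A=\frac{m-|\xi|^3}{m+2},\qquad
 \widehat A=\frac m{m+2},\qquad a=\frac{m-2/5}{m+2}.
\end{equation}
Use the moments \(\E|\xi|^j=2/(j+2)\) and the inequality
\[
 \frac m{m-z}\le1+\frac zm+\frac{z^2}{m^2}+\frac{z^3}{m^2(m-1)}
 \qquad(0\le z\le1)
\]
to obtain
\begin{align*}
 b&\le\frac{m+2}m\left(1+\frac2{5m}+\frac1{4m^2}+\frac2{11m^2(m-1)}\right),\\
 c&\le\frac9{m(m+2)}\left(\frac12+\frac2{7m}+\frac1{5m^2}+\frac2{13m^2(m-1)}\right).
\end{align*}
The left table below lists these bounds. The right table starts from \(U\)
and applies Lemma~\ref{lem:type} with the indicated values of \(m\), in
order. Every decimal is rounded up.

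\begin{center}
\begin{tabular}[t]{@{}rccc@{}}
\toprule
\(m\)&\(a\)&\(b\)&\(c\)\\
\midrule
6&\(7/10\)&1.4329&0.1039\\
7&\(11/15\)&1.3666&0.0780\\
8&\(19/25\)&1.3179&0.0607\\
9&\(43/55\)&1.2807&0.0486\\
11&\(53/65\)&1.2275&0.0333\\
13&\(21/25\)&1.1912&0.0242\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}[t]{@{}lccc@{}}
\toprule
steps&passes&\(\alpha\)&\(\beta\)\\
\midrule
\(6\)&2&0.40195&0.71645\\
\(6,8\)&3&\textbf{0.34898}&\\
\midrule
\(7\)&2&0.40567&0.68330\\
\(7,9\)&3&0.35037&0.87511\\
\(7,9,11\)&4&\textbf{0.31483}&1.07420\\
\(7,9,11,13\)&5&\textbf{0.29046}&\\
\midrule
\(9\)&2&0.41521&0.64035\\
\(9,8\)&3&0.35443&\\
\bottomrule
\end{tabular}
\end{center}
The last two rows are used in Section~\ref{sec:general}.

\subsection{Many passes}

\begin{proposition}\label{prop:many}
Let \(U_1,U_2,\ldots\) be independent and uniform on \([-1,1]\). For every
\(k\ge1\), some \(k\)-achievable \(Y_k\) satisfies
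\[
 \E|Y_k|\le\frac3{2k+1}
 \left(\E|U_1+\cdots+U_k|+\sqrt{\frac{1+\ln k}{57}}\right).
\]
\end{proposition}

\begin{proof}
Put \(h_j=3/(2j+1)\), \(Y_1=U_1\), and \(Y_j=(h_jU_j)\star Y_{j-1}\). Then
\(Y_k\) is \(k\)-achievable by Corollary~\ref{cor:base} and
Theorem~\ref{thm:recursion}. For \(j\ge2\), the multiplier of the step
\(h_jU_j\) is
\[
 A_j=1-\frac{h_j(1+U_j^2)}2,\qquad
 \E A_j=\frac{h_j}{h_{j-1}},\qquad
 \operatorname{Var}\!\left(\frac{A_j}{\E A_j}\right)=\frac1{5(2j-1)^2}.
\]
Unrolling the recursion gives
\[
 Y_k=h_k\sum_{j=1}^kU_jW_j,\qquad W_j:=\prod_{i=j+1}^k\frac{A_i}{\E A_i}.
\]
Each \(W_j\) has mean one. Since
\(\sum_{i>j}(2i-1)^{-2}\le\sum_{i>j}1/(4i(i-1))=1/(4j)\), we have
\[
 \operatorname{Var}W_j\le e^{1/(20j)}-1\le\frac1{19j}.
\]
The variables \(U_j(W_j-1)\) are pairwise orthogonal: for \(j<l\), the
mean-zero factor \(U_j\) is independent of \((W_j,U_l,W_l)\). Hence
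\[
 \E\Bigl(\sum_{j=1}^kU_j(W_j-1)\Bigr)^2
 \le\sum_{j=1}^k\frac1{57j}\le\frac{1+\ln k}{57}.
\]
The triangle inequality and Cauchy--Schwarz finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:base} and Theorem~\ref{thm:recursion}, the three
bold rows of the table describe variables achievable in three, four, and
five passes. Their expected absolute values are strictly below \(0.349\),
\(0.315\), and \(0.291\), respectively. This proves the first three bounds.

For the last bound, the central limit theorem and uniform integrability
give
\[
 \E|U_1+\cdots+U_k|=(1+o(1))\sqrt{2k/(3\pi)}.
\]
Apply Proposition~\ref{prop:many} and take \(\eps=1/k\)
in~\eqref{eq:invariant}.
\end{proof}

\section{Three passes on general graphs}\label{sec:general}

Now let \(G\) be a general graph with maximum matching size \(\mu\ge1\).
Its double cover has vertices \(z_L,z_R\) for every vertex \(z\), and edges
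\(u_Lv_R,v_Lu_R\) for every edge \(uv\). We simulate a stream of this
bipartite graph. For the analysis, fix a maximum matching of \(G\) and let
\(M\) be its lift, so that \(|M|=2\mu\).

\subsection{Capped runs and partial covers}

Fix a rational \(\gamma>0\). A \emph{capped run} is \(\Greedy(s,f)\) with
the extra rule that no edge receives weight above \(\gamma\). Each stored
edge saturates a new vertex or has weight \(\gamma\). The total weight is
at most \(\sum_zf_z\le2n\), so a capped run stores at most
\(2n+2n/\gamma\) edges.

We now allow \(C\) to miss some stored edges, at a price. Let \(F_H(C)\)
be the set of edges of \(H\) with no endpoint in \(C\), and let \(Z_H(C)\)
be the set of their left endpoints. Define
\[
 D_H(C):=|Z_H(C)|+\gamma|F_H(C)|,\qquad
 \tau_H(p,q;\lambda):=\min_C\bigl\{\cost_{p,q}(C)+\lambda D_H(C)\bigr\},
\]
where the minimum is over all vertex sets. We also use the smaller
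quantity
\[
 d_H(C):=|M\cap F_H(C)|+\gamma|F_H(C)|\le D_H(C).
\]
Both \(D_H(C)\) and \(d_H(C)\) are nondecreasing in \(H\).

\begin{lemma}\label{lem:capped}
If \(H\) contains the edges stored by a capped run with parameters
\((s,f)\), then every vertex set \(C\) satisfies
\(B_{s,f}(C)+d_H(C)\ge|M|\).
\end{lemma}

\begin{proof}
Consider an edge of \(M\setminus F_H(C)\) whose endpoints are both
unsaturated at the end of the run. It received weight \(\gamma\), so it
belongs to \(H\), and therefore it touches \(C\). Raise the weight of each
such edge until one of its endpoints saturates.

Now every edge of \(M\setminus F_H(C)\) has a saturated endpoint. The
total weight is at most \(\sum_{z\in C}f_z/s_z+\gamma|F_H(C)|\). Assigning
credits as in Lemma~\ref{lem:share} gives
\(|M\setminus F_H(C)|\le B_{s,f}(C)+\gamma|F_H(C)|\).
\end{proof}

\begin{proposition}\label{prop:capped}
Let \(H\) be a set of \(O(n)\) edges such that, for some rational
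\(\Lambda\ge0\),
\begin{equation}\label{eq:general-invariant}
 \tau_H\bigl(a,b;\Lambda(a+b)\bigr)\ge\bigl(V_Y(a,b)-\eps(a+b)\bigr)|M|
 \qquad\text{for all }a,b\ge0.
\end{equation}
Fix a simple step law \(X\) and rational prices \(p,q\) with
\(\sigma=p+q\ge1\). One efficient pass produces \(H'\supseteq H\) with
\(O(n)\) edges such that every \(C\) satisfies
\begin{equation}\label{eq:general-step}
 \cost_{p,q}(C)+\sigma\Lambda\widehat A\,D_{H'}(C)
 +\frac{\sigma(1-\E A)}2\,d_{H'}(C)
 \ge\bigl(V_{X\star Y}(p,q)-2\eps\sigma\bigr)|M|.
\end{equation}
\end{proposition}

\begin{proof}
Take \(\nu\) from Lemma~\ref{lem:schedule} and put
\(\lambda=\sigma\Lambda\widehat A\). Modify the participation game so that
the minimizer may choose any \(C\), with payoff
\(\Psi(C,f)+\lambda D_H(C)\). This game does not depend on \(M\).

Let \(C\) be random, with \(y\) and \(C^\theta\) as in
Lemma~\ref{lem:threshold}. An edge \(uv\in H\) is missed by \(C^\theta\)
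exactly when \(y_u\le\theta<1-y_v\). This interval has length
\[
 (1-y_u-y_v)^+\le\Pr[uv\in F_H(C)]\le\Pr[u\in Z_H(C)].
\]
For fixed \(u\), these intervals have a common left endpoint, so their
union is the longest of them. It follows that
\(\int_0^1D_H(C^\theta)\dd\theta\le\E D_H(C)\). By the minimax theorem and
Lemma~\ref{lem:threshold}, the modified game has value at least
\(\int_0^1\tau_H(P,Q;\lambda)\dd\theta\).

Choose \(f\) that guarantees this value up to \(\eps\), and perform the
corresponding capped runs. Lemma~\ref{lem:capped} gives, for every \(C\),
\[
 \cost_{p,q}(C)+\lambda D_{H'}(C)+|\nu|\,d_{H'}(C)
 \ge|\nu|\,|M|+\int_0^1\tau_H(P,Q;\lambda)\dd\theta-\eps.
\]
By~\eqref{eq:general-invariant} and the choice of \(\lambda\), the function
\(T(a,b)=\tau_H(a,b;\lambda)/|M|\) satisfies the hypothesis of
Lemma~\ref{lem:schedule}. That lemma bounds both the right-hand side and
\(|\nu|\), proving~\eqref{eq:general-step}.

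We compute \(f\) as in Proposition~\ref{prop:pass}, because a best
response is still a minimum cut. Let \(\omega_z\ge0\) be the coefficient
of \(\mathbf1\{z\in C\}\) in \(\Psi\). Join the source to each \(u\in L\)
with capacity \(\omega_u\), and each \(v\in R\) to the sink with capacity
\(\omega_v\). Add a node \(u'\) and an arc \(u\to u'\) of capacity
\(\lambda\) for each \(u\in L\). For each \(uv\in H\), add \(u\to v\) with
capacity \(\lambda\gamma\) and \(u'\to v\) with infinite capacity. The set
\(C\) consists of the left vertices on the sink side and the right
vertices on the source side.
\end{proof}

\subsection{Paying for odd components}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use the step law \(X_9\) in the second pass and an independent \(X_8\) in
the third. Write \(A_2,A_3\) for their multipliers and put
\(Y=X_8\star(X_9\star U)\). Define
\[
 \Lambda:=\frac{\widehat A_2}4+\frac{1-\E A_2}2,\qquad
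 \lambda:=2\Lambda\widehat A_3,\qquad \kappa:=1-\E A_3.
\]
By~\eqref{eq:Am}, these equal \(69/220\), \(138/275\), and \(6/25\),
respectively. Thus \(3\lambda+2\kappa=546/275\). Together with the last
row of the table, this gives
\begin{equation}\label{eq:strict}
 3\lambda+2\kappa<2,\qquad \E|Y|<0.355.
\end{equation}
By~\eqref{eq:continuity}, we may replace both step laws by simple ones and
redefine \(\Lambda,\lambda,\kappa,Y\) accordingly, while
preserving~\eqref{eq:strict}. Fix a large integer \(N\), and set
\(\gamma=1/(2N^2)\).

In the first pass, perform capped runs with \(f\equiv1\) on a fine grid of
splits. Multiply the inequality of Lemma~\ref{lem:capped}, for
\(s=1-r\), by \(r(1-r)\le1/4\). We obtain
\(\tau_H(r,1-r;1/4)\ge r(1-r)|M|\). The left side is concave in \(r\), so
the proof of Lemma~\ref{lem:grid} applies.
Hence~\eqref{eq:general-invariant} holds for \(U\) with penalty
coefficient \(1/4\) and arbitrarily small error.

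In the second pass, apply Proposition~\ref{prop:capped} on a fine grid of
prices \((r,1-r)\). Since \(d_{H'}\le D_{H'}\), the same interpolation
gives~\eqref{eq:general-invariant} for the updated variable, with penalty
coefficient \(\Lambda\). In the third pass, apply the proposition at
prices \((1,1)\). For any desired \(\eps>0\), the final set \(H\) then
satisfies
\begin{equation}\label{eq:final}
 |C|+\lambda D_H(C)+\kappa\,d_H(C)\ge(1-\E|Y|-\eps)\,2\mu
 \qquad\text{for every }C.
\end{equation}

Let \(G'\) consist of the edges of \(G\) that have a copy in \(H\), and
output a maximum matching of \(G'\). By the Tutte--Berge formula, its size
is
\[
 \mu'=|S|+\sum_K j_K,\qquad j_K:=\lfloor|K|/2\rfloor,
\]
for some vertex set \(S\), where \(K\) ranges over the components of
\(G'-S\). Let \(C\) contain both copies of \(S\) and the left copy of every
component with more than \(N\) vertices. Every edge of \(F_H(C)\) then
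projects into a single component with between \(2\) and \(N\) vertices.

We bound the left side of~\eqref{eq:final}. The set \(S\) contributes
\(2|S|\). A component with \(|K|>N\) contributes
\(|K|\le2(1+1/N)j_K\). A component with \(2\le|K|\le N\) accounts for at
most \(|K|\le3j_K\) vertices of \(Z_H(C)\), at most \(2j_K\) edges of
\(M\cap F_H(C)\), and at most \(|K|^2\le3Nj_K\) edges of \(F_H(C)\). Its
contribution is at most
\[
 \bigl(3\lambda+2\kappa+3N\gamma(\lambda+\kappa)\bigr)j_K\le2(1+1/N)j_K,
\]
where we used~\eqref{eq:strict} and its consequence \(\lambda+\kappa<1\).
Singletons contribute nothing. Therefore
\[
 (1+1/N)\,\mu'\ge(1-\E|Y|-\eps)\,\mu.
\]
Since \(\E|Y|<0.355\), taking \(N\) large and \(\eps\) small gives
\(\mu'\ge0.645\mu\).
\end{proof}

\section{Discussion}\label{sec:discussion}

Three passes beat \(5/8\) on all graphs, and four passes beat \(2/3\) on
bipartite graphs. We do not determine the optimal ratio for either number
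of passes. Two questions seem particularly natural.

\paragraph{Two thirds in three passes.}
Our step laws were chosen to keep the arithmetic short, and
Proposition~\ref{prop:pass} permits more general schedules. The analysis
also summarizes all previous passes by \(\tau_H\). It ignores which
vertices were saturated in earlier runs, although these sets constrain
where the optimal edges can lie. Can this information raise the
three-pass ratio to \(2/3\)?

\paragraph{General versus bipartite graphs.}
In Section~\ref{sec:general}, a triangle is charged for three vertices but
supports only one matching edge. This is the source of the condition
\(3\lambda+2\kappa<2\), which prevents us from carrying all of
Theorem~\ref{thm:main} over to general graphs. A threshold inequality that
charges odd sets directly might remove the restriction.

\end{document}
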